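\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\zb}{\overline{z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sm}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\srf}{\mathcal{S}}
\newcommand{\Dc}{\overline{D}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\lip}{\operatorname{lip}}

\begin{document}

\title[Generic approximation and parabolic points]{Generic polynomial approximation, local polynomial convexity, and parabolic CR singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{CR singularity, parabolic point, polynomial approximation, polynomially convex}
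\subjclass[2020]{Primary 30E10, 32E20, 32V40, 46J10}

\begin{abstract}
For which continuous functions $F$ on a closed disc $\Dc$ do $z$ and $F$ generate $\sm(\Dc)$? We show that a Baire-generic $F$ has this property. The same holds for maps into $\C^n$ on any compact subset of $\C^n$, and in every H\"older topology of exponent less than $1$. It fails in the Lipschitz topology. We then consider a fixed smooth surface in $\C^2$ near a CR singularity. At isolated parabolic points of index zero, J\"oricke found that local polynomial convexity holds generically but can fail. We prove that it always holds if the surface is of class $\sm^{2,1}$, and that no class $\sm^{2,\alpha}$, $\alpha<1$, suffices. It follows that a smooth surface is locally polynomially convex at an isolated nondegenerate CR singularity if and only if the index is not positive.
\end{abstract}
\maketitle

\section{Introduction and statement of results}

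Given continuous complex-valued functions $g_1,\dots,g_m$ on a compact set $K$, let $[g_1,\dots,g_m]_K$ be the closed unital subalgebra of $\sm(K)$ that they generate. For a compact $X\subset\C^n$, the {\bf polynomial hull} $\widehat X$ consists of the points $p$ such that $|P(p)|\le\max_X|P|$ for all holomorphic polynomials $P$. The set $X$ is {\bf polynomially convex} if $\widehat X=X$. A surface is {\bf locally polynomially convex} at $p$ if it meets some closed ball about $p$ in a polynomially convex set.

Bharali \cite{Bh} studies two linked problems. The first is to decide when $[z,F]_{\Dc}=\sm(\Dc)$ for a continuous function $F$ on a closed disc $\Dc$. This equality forces every compact subset of the graph of $F$ to be polynomially convex. The second problem is therefore to decide when a smooth graph is locally polynomially convex at a {\bf CR singularity}, that is, at a zero of $F_{\zb}$. We prove a theorem on each.

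The known sufficient conditions in the first problem are restrictive. Mergelyan \cite{Me} treats real-valued $F$. The theorems of Wermer \cite{We1}, O'Farrell and Preskenis \cite{OP}, and Duval \cite{Du} concern maps that reverse orientation. The theorems in \cite{Bh,Bh2} confine $(z-\zeta)(F(z)-F(\zeta))$, or a modification of it, to a sector or a similar region. See \cite{CT} for recent results in several variables.

General position does not help either. Totally real submanifolds of $\C^m$ can be made polynomially convex by a small perturbation if their dimension is \emph{less than} $m$ \cite{FR,LW}. Our graphs have dimension equal to $m$, and they can bound analytic discs that persist under smooth perturbations. Nevertheless, approximation turns out to be the typical behaviour.

For $0<\alpha\le1$ and $K\subset\C^n$ compact, put
\[
\|f\|_\alpha:=\sup_K|f|+\sup_{a\ne b}\frac{|f(a)-f(b)|}{|a-b|^\alpha},
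\]
and let $\|f\|_0:=\sup_K|f|$. For $0\le\alpha<1$, let $\lip_\alpha(K)$ be the $\|\cdot\|_\alpha$-closure of the polynomials in $z$ and $\zb$. Thus $\lip_0(K)=\sm(K)$.

\begin{theorem}\label{T:gen}
Let $K\subset\C^n$ be compact and let $0\le\alpha<1$. The maps $F=(F_1,\dots,F_n)$ for which
\[
[z_1,\dots,z_n,F_1,\dots,F_n]_K=\sm(K)
\]
form a dense $G_\delta$ subset of $\lip_\alpha(K)^n$. Among them is a dense set of maps that are real-analytic, with totally real graph, near $K$.
\end{theorem}

In particular, \emph{every} continuous graph over a disc is a uniform limit of totally real, polynomially convex graphs. The number $n$ of functions cannot be lowered if $K$ has interior. Indeed, $K$ then contains a $(2n-1)$-sphere, and the continuous functions on that sphere need $2n$ generators \cite{Br}.

We turn to the second problem. At a nondegenerate CR singularity, a surface $\srf\subset\C^2$ has Bishop's normal form
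\begin{equation}\label{E:bishop}
w=F(z)=|z|^2+\gamma(z^2+\zb^2)+o(|z|^2),\qquad\gamma\ge0 .
\end{equation}
If the singularity is isolated, its {\bf index} is the winding number of $F_{\zb}$ along a small circle about $0$. Elliptic points ($\gamma<1/2$) have index $1$, and $\srf$ is not locally polynomially convex there \cite{Bi}. Hyperbolic points ($\gamma>1/2$) have index $-1$, and a $\sm^2$ surface is locally polynomially convex there \cite{FS}.

An isolated {\bf parabolic} point ($\gamma=1/2$) has index $1$, $0$ or $-1$. Wiegerinck \cite{Wi} showed that local polynomial convexity fails for index $1$, and J\"oricke \cite{Jo} showed that it holds for index $-1$; see also the survey \cite{GS}. A generic parabolic point, however, has index $0$. For this index J\"oricke, working with $\sm^2$ surfaces, proved that local polynomial convexity holds generically, but she also gave an example in which it fails. She described the hull in such a case: it meets $\srf$ in an ``onion'' of boundaries of analytic discs. Later papers, such as \cite{Bh,Bh2,GKM}, have dealt with singularities of higher order. We show that a smooth surface has no such onions, even if it is of infinite type.

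Write $z=x+iy$, and let $\sm^{k,1}$ denote the functions whose derivatives of order $k$ are Lipschitz. After rescaling $w$, a $\sm^{2,1}$ surface is given near a parabolic point by
\begin{equation}\label{E:par}
\srf:\quad w=F(z)=x^2+O(|z|^3).
\end{equation}
Near $0$, the set $\{\re F_{\zb}=0\}$ is a curve $x=\xi(y)$. Define
\[
\phi(y):=\im F_{\zb}(\xi(y)+iy).
\]
The CR singularities of $\srf$ correspond to the zeros of $\phi$. In the next theorem they need not be isolated.

\begin{theorem}\label{T:par}
Let $F$ be of class $\sm^{2,1}$ and of the form \eqref{E:par}. Suppose that one of the conditions
\begin{equation}\label{E:sign}
\phi(y)\ge0,\qquad\phi(y)\le0,\qquad y\,\phi(y)\le0
\end{equation}
holds for all $y$ near $0$. Then, for all small $r>0$, the set $\srf\cap\{|z|\le r\}$ is polynomially convex and $[z,F]_{\Dc(0;r)}=\sm(\Dc(0;r))$. The hypothesis is satisfied at every isolated parabolic point of index $0$ or $-1$.
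\end{theorem}

Wiegerinck's theorem \cite[Theorem 3.1]{Wi} gives arbitrarily small attached analytic discs at an isolated singularity of index $1$ whenever $F\in\sm^2$ and $\re F$ is strictly subharmonic. Together with \cite{FS} and Theorem \ref{T:par}, this completes Bishop's dichotomy.

\begin{corollary}
A surface of class $\sm^{2,1}$ is locally polynomially convex at an isolated CR singularity of the form \eqref{E:bishop} if and only if the index is at most $0$.
\end{corollary}

For real-analytic surfaces the non-isolated case is also settled, since then $\phi\equiv0$. Finally, the regularity thresholds in both theorems are exact.

\begin{theorem}\label{T:sharp}
{\rm(a)} If $\|R\|_1$ is small enough, then the graph of $|z|^2+R(z)$ over $\Dc(0;2)$ is not polynomially convex.

{\rm(b)} There is a function $F=x^2+o(|z|^2)$, of class $\sm^{2,\alpha}$ near $0$ for every $\alpha<1$, whose graph has an isolated CR singularity of index $0$ at the origin and is not locally polynomially convex there.
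\end{theorem}

The phenomena behind Theorem \ref{T:sharp} are known. Part (a) is the stability of Bishop's discs, and part (b) is an onion of the kind that J\"oricke discovered. We include proofs because the precise regularity matters here.

\section{Some remarks on the methods of proof}

We need three classical facts. The first is due to de Branges \cite{dB}.

\begin{lemma}[de Branges]\label{L:dB}
Let $\A$ be a closed unital subalgebra of $\sm(K)$. Let $\mu\ne0$ be an extreme point of the unit ball of the space of measures annihilating $\A$, and let $E$ be its support. Then every real-valued function in the uniform closure of $\A|_E$ is constant.
\end{lemma}

To prove Theorem \ref{T:gen}, we add to a polynomial the term $\eps e^{iNy}$, with $\eps N$ fixed and $N$ large. This kind of twist is familiar from Nash's work \cite{Na}. We then sweep the graph, in the manner of Oka, by the complexifications of the arcs $\{x=t\}$. These complex curves may meet the graph again, but only on one side of the arc. By Lemma \ref{L:dB} it is enough to work at the edge of the support of $\mu$, where that side plays no role.

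The second fact is Rossi's local maximum principle \cite{Ro}, in the following form.

\begin{lemma}[Rossi]\label{L:Ro}
Let $X\subset\C^n$ be compact, let $H$ be the closure of $\widehat X\setminus X$, and let $U$ be a bounded open set meeting $H$. Every continuous plurisubharmonic function defined near $H\cap\overline U$ attains its maximum over $H\cap\overline U$ at a point of $(H\cap\partial U)\cup(H\cap X\cap U)$.
\end{lemma}

Rossi's theorem says that no entire function has a strict local maximum of its modulus on $\widehat X$ at a point outside $X$. If the lemma failed, we could smooth the given function and add a small multiple of $|\cdot|^2$. This would give a strictly plurisubharmonic function with a local maximum on $\widehat X$ outside $X$. The exponential of its Levi polynomial would contradict Rossi's theorem.

The third fact is the theorem of \cite{We2}, combined with the Hartogs--Rosenthal theorem.

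\begin{lemma}[Wermer]\label{L:We}
Let $F$ be of class $\sm^1$ near $\Dc$. If its graph over $\Dc$ is polynomially convex and $\{F_{\zb}=0\}$ has zero area, then $[z,F]_{\Dc}=\sm(\Dc)$.
\end{lemma}

The proof of Theorem \ref{T:par} is by contradiction, in four steps.
\begin{itemize}
\item \emph{Step I:} The nontrivial part $H$ of the hull lies over a thin strip about the curve $x=\xi(y)$, of half-width $B>0$.
\item \emph{Step II:} Near the edges of this strip, $H$ lies in a narrow wedge whose edge is $\srf$.
\item \emph{Step III:} The wedge restricts the directions of curves that touch $H\cap\srf$ from outside. This is a variant of Duval's principle \cite{Du} that the trace of a hull cannot touch a characteristic leaf from one side.
\item \emph{Step IV:} We find a touching curve with a forbidden direction.
\end{itemize}

\section{The proof of Theorem \ref{T:gen}}

The main point is the following lemma, which lets us exchange one generator for another.

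\begin{lemma}\label{L:key}
Let $\A$ be a closed unital subalgebra of $\sm(K)$, and let $z=x+iy\in\A$ with $x,y$ real-valued. Let $Q(t)=\sum_{k=0}^m a_kt^k$ with $a_k\in\A$. Let $I$ be a bounded open interval containing $x(K)$, and put $L:=\sup_{t\in I}\|Q'(t)\|_0$. Suppose that $\eps,N>0$, that $\eps N>L$, and that
\[
F:=\sum_{k=0}^m a_kx^k+\eps e^{iNy}
\]
belongs to $\A$. Then $x\in\A$.
\end{lemma}

\begin{proof}
Suppose $x\notin\A$. By the Hahn--Banach and Krein--Milman theorems, there is a measure $\mu$ as in Lemma \ref{L:dB} with $\int x\,d\mu\ne0$. Let $E$ be its support, let $\B$ be the uniform closure of $\A|_E$, and let $c:=\min_Ex$. From now on all functions are restricted to $E$. Define an entire $\B$-valued function by
\[
\Phi(t):=F-Q(t)-\eps e^{N(z-t)},\qquad t\in\C .
\]
For each $p\in E$, the function $t\mapsto\Phi(t)(p)$ vanishes at $t=x(p)$. Hence
\[
\Phi(t)=(t-x)\Psi(t),\qquad
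\Psi(t)(p):=\int_0^1\Phi'\big(x(p)+s(t-x(p))\big)(p)\,ds,
\]
and $\Psi$ is an entire $\sm(E)$-valued function. If $c\le u\le x(p)$, then at $p$ we have
\[
\re\big(e^{-iNy}\Phi'(u)\big)\ge\eps Ne^{N(x-u)}-L\ge\eps N-L>0 .
\]
So $\Psi(c)$ has no zeros on $E$. Choose $r>0$ such that $c-r\in I$ and $\Psi(t)$ has no zeros on $E$ for $|t-c|\le r$. Then $\Phi(t)$ is invertible in $\sm(E)$ for every $t$ in the connected set
\[
\Omega:=\Dc(c;r)\setminus[c,c+r].
\]

We claim that $1/\Phi(t)\in\B$ for all $t\in\Omega$. The set of such $t$ is open in $\Omega$ because the invertible elements of $\B$ form an open set. It is closed in $\Omega$ because $\B$ is closed in $\sm(E)$. It remains to see that it contains $t_0:=c-r$. On $E$ we have $x>t_0$, so
\[
|F-Q(t_0)|\le\eps+L(x-t_0)<\eps e^{N(x-t_0)}=\big|\eps e^{N(z-t_0)}\big| .
\]
Thus $\Phi(t_0)=-\eps e^{N(z-t_0)}(1-f)$ with $f\in\B$ and $\max_E|f|<1$. This is invertible in $\B$, and the claim follows.

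Consequently,
\[
(t-c-r)\frac{\Phi'(t)}{\Phi(t)}=\frac{t-c-r}{t-x}+(t-c-r)\frac{\Psi'(t)}{\Psi(t)}
\]
is a continuous $\B$-valued function on the circle $|t-c|=r$ with the point $c+r$ removed. It is bounded there. Indeed, $|t-c-r|\le\sqrt2\,|\im t|\le\sqrt2\,|t-x|$ on the right half of the circle, and $|t-x|\ge r$ on the left half. Its integral therefore belongs to $\B$. By Cauchy's formula at each point of $E$,
\[
\frac1{2\pi i}\int_{|t-c|=r}(t-c-r)\frac{\Phi'(t)}{\Phi(t)}\,dt=\min\{x-c-r,\,0\}.
\]
This function is real, so it is constant by Lemma \ref{L:dB}. It takes the value $-r$, so $x\equiv c$ on $E$. Hence $\int x\,d\mu=c\int1\,d\mu=0$, a contradiction.
\end{proof}

Now let $K\subset\C^n$ be compact. Call a tuple $g=(g_1,\dots,g_{2n})$ of complex-valued real-analytic functions near $K$ {\bf admissible} if $[g_1,\dots,g_{2n}]_K=\sm(K)$ and $dg_1\wedge\dots\wedge dg_{2n}$ has no zeros on $K$.

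\begin{lemma}\label{L:OW}
If $g$ is admissible and $f$ is real-analytic near $K$, then $f$ is a limit of polynomials in $g_1,\dots,g_{2n}$ in each of the norms $\|\cdot\|_\alpha$, $0\le\alpha\le1$.
\end{lemma}

\begin{proof}
Regard $K$ as a subset of $\R^{2n}\subset\C^{2n}$, and extend $f$ and $g$ holomorphically. The map $g$ is injective on $K$ and locally biholomorphic at each point of $K$. So it is biholomorphic on a neighbourhood of $K$. Polynomials are dense in $\sm(g(K))$, so $g(K)$ is polynomially convex, and it has arbitrarily small compact polynomially convex neighbourhoods. By the Oka--Weil theorem, there are polynomials $q_k$ converging to $f\circ g^{-1}$ uniformly near $g(K)$. Then $q_k\circ g\to f$ uniformly on a complex neighbourhood of $K$, and Cauchy's estimates finish the proof.
\end{proof}

\begin{proof}[{\bf The proof of Theorem \ref{T:gen}}]
For each $k\ge1$, consider the maps $F$ such that every $\zb_j$ lies at uniform distance less than $1/k$ from some polynomial in $z$ and $F$. They form an open set. By the Stone--Weierstrass theorem, the set in the statement is the intersection of these open sets. So it is a $G_\delta$.

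For density, fix polynomials $P_1,\dots,P_n$ in $z,\zb$ and a number $\eta>0$. Write $z_j=x_j+iy_j$. The tuple $(z_1,\dots,z_n,x_1,\dots,x_n)$ is admissible. Suppose that $F_1,\dots,F_{j-1}$ have been chosen so that
\[
g=(z_1,\dots,z_n,F_1,\dots,F_{j-1},x_j,\dots,x_n)
\]
is admissible. By Lemma \ref{L:OW}, there is a polynomial $q$ with $\|q(g)-P_j\|_\alpha<\eta$. Write $q(g)=Q(x_j)$, where the coefficients of $Q$ are polynomials in the other $2n-1$ entries of $g$. Let $L$ be as in Lemma \ref{L:key}, and set
\[
F_j:=Q(x_j)+\frac{L+1}{N}\,e^{iNy_j}.
\]
Since $\|e^{iNy_j}\|_\alpha\le1+2N^\alpha$ and $\alpha<1$, we have $\|F_j-P_j\|_\alpha<\eta$ for large $N$.

Let $\tilde g$ be obtained from $g$ by replacing $x_j$ with $F_j$. By Lemma \ref{L:key}, the algebra $[\tilde g]_K$ contains $x_j$, so it equals $\sm(K)$. Modulo the differentials of the other $2n-1$ entries, we have $i\,dy_j\equiv-dx_j$, and hence
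\[
dF_j\equiv\big(Q'(x_j)-(L+1)e^{iNy_j}\big)\,dx_j .
\]
The coefficient has no zeros on $K$. So $\tilde g$ is admissible.

After $n$ steps we have an admissible tuple $(z_1,\dots,z_n,F_1,\dots,F_n)$ with $\|F_j-P_j\|_\alpha<\eta$ for all $j$. The condition on the differentials says that $\det(\partial F_j/\partial\zb_k)\ne0$ near $K$, that is, the graph is totally real.
\end{proof}

\section{The proof of Theorem \ref{T:par}}

We first fix some notation. The constants $C,C_1,C_2$, and those implied by $O(\cdot)$, are positive and depend only on $F$. We decrease $r$ finitely many times, in a way that depends only on $F$. Put
\[
G:=F_{\zb},\qquad\sigma:=\re G,\qquad W:=w-F(z).
\]
The function $G$ is of class $\sm^{1,1}$, and $G-x$ vanishes at $0$ together with its gradient. So on $D(0;2r)$,
\begin{equation}\label{E:G}
\nabla(G-x)=O(r),\qquad G_z=\tfrac12+O(r).
\end{equation}
Thus $(\sigma,y)$ is an orientation-preserving $\sm^{1,1}$ coordinate system near $0$. In these coordinates
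\[
G=\sigma+iT(\sigma,y),\qquad\phi(y)=T(0,y),
\]
where $T\in\sm^{1,1}$ is real and vanishes at the origin together with its gradient. In particular,
\begin{equation}\label{E:Gsize}
|G|\le2|\sigma|+|\phi(y)|\qquad\text{on }D(0;2r).
\end{equation}

The homotopy $\sigma+iT(s\sigma,y)$, $0\le s\le1$, joins $\sigma+i\phi(y)$ to $G$ without changing the zero set. So an isolated singularity has index $1$ if $\phi$ passes from negative to positive values at $0$. It has index $-1$ if $\phi$ passes from positive to negative values, and index $0$ otherwise. This proves the last assertion of the theorem.

Under \eqref{E:sign}, the function $f:=|\phi|$ equals $\phi$, $-\phi$ or $-\operatorname{sgn}(y)\phi$ near $0$. Since $\phi(0)=\phi'(0)=0$, it is of class $\sm^{1,1}$ in each case. Let $C$ be a Lipschitz constant for $f'$. Put $h=-f'(y)/C$, which satisfies $|h|\le|y|$, in the inequality $0\le f(y+h)\le f(y)+hf'(y)+Ch^2/2$. We obtain Glaeser's inequality \cite{Gl}:
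\begin{equation}\label{E:Gl}
|\phi'(y)|=O\big(|\phi(y)|^{1/2}\big).
\end{equation}

\begin{proof}[{\bf The proof of Theorem \ref{T:par}}]
Let $X:=\srf\cap\{|z|\le r\}$. The zeros of $G$ lie on the curve $\sigma=0$. So by Lemma \ref{L:We} it suffices to show that $X$ is polynomially convex. Suppose that it is not, and set
\[
H:=\overline{\widehat X\setminus X}\subset\Dc(0;r)\times\C,\qquad
E:=\{z:(z,F(z))\in H\}.
\]
Apply Lemma \ref{L:Ro} with $U$ a large ball. It shows that $E\ne\emptyset$, and that
\begin{equation}\label{E:max}
\max_Hu=\max_{H\cap X}u
\end{equation}
for every continuous plurisubharmonic function $u$ defined near $H$. Let
\[
B:=\max_E|\sigma|\le2r .
\]

\smallskip
\noindent{\bf Step I:} \emph{We have $B>0$, and $H\subset\Sigma\times\C$, where $\Sigma:=\{|z|\le r,\ |\sigma|\le B\}$.}

On $D(0;2r)$ we have $|\Delta F|\le3$ and $\re\Delta F\ge1$. The $\sm^{1,1}$ function $\sigma^2$ satisfies $\Delta\sigma^2=2|\nabla\sigma|^2+2\sigma\Delta\sigma\ge1$ almost everywhere there. So $\re(e^{i\theta}W)+3\sigma^2$ is plurisubharmonic for every real $\theta$. By \eqref{E:max},
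\[
|W|+3\sigma^2\le3B^2\quad\text{on }H .
\]
Since $W\ne0$ on $\widehat X\setminus X$, both assertions follow.

\smallskip
In Steps II and III, $z_0=x_0+iy_0$ is any point of $E$ with $|\sigma(z_0)|\ge B/2$. We write
\[
p_0:=(z_0,F(z_0)),\qquad g:=|G(z_0)|\ge B/2,\qquad b:=G_z(z_0),\qquad V:=W/b .
\]

\smallskip
\noindent{\bf Step II:} \emph{There is a positive number $\kappa=O(g)$ such that, at all points of $H$ near $p_0$,}
\begin{equation}\label{E:wedge}
|\im V|\le2\kappa\re V .
\end{equation}

Let $z\in\Sigma$ and $d:=|z-z_0|$. By \eqref{E:G},
\[
|G(z)-G(z_0)-(x-x_0)|\le Crd .
\]
Taking real parts gives $|x-x_0|\le2B+Crd\le4g+Crd$. It follows that $|G(z)|\le5g+2Crd$. Put $\beta:=200g$ and $m:=(\beta^2+d^2)^{1/2}$. For small $r$ we obtain
\begin{equation}\label{E:thin}
|x-x_0|\le m/20,\qquad|G(z)|\le m/20\qquad(z\in\Sigma).
\end{equation}
Since $(z-z_0)^2+d^2=2(x-x_0)(z-z_0)$, the number $\beta^2-(z-z_0)^2$ lies within $m^2/10$ of $m^2$. So the principal branch
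\[
q(z):=\sqrt{\beta^2-(z-z_0)^2}
\]
is holomorphic near $\Sigma$. On $\Sigma$ it satisfies $|q-m|\le m/10$ and $|q'|=d/|q|\le10/9$.

Because $G_z$ is Lipschitz, we have $|G_z/b-1|\le C_1d$. For small $r$ this is at most $1/10$, and $|b|\ge1/3$. With \eqref{E:thin}, these bounds give
\[
\re\frac{qG_z+q'G}{b}\ge\frac{9m}{10}-\frac{11m}{100}-\frac m6\ge\frac m2\qquad\text{on }\Sigma .
\]
Now consider
\[
u_\pm:=\pm\im V-4C_1\re(qV).
\]
Each of these is the sum of a pluriharmonic function and a $\sm^2$ function of $z$ alone. The derivative $\partial^2/\partial z\,\partial\zb$ of the latter is
\[
\mp\im\frac{G_z}{b}+4C_1\re\frac{qG_z+q'G}{b}\ge-C_1d+2C_1m>0\qquad\text{on }\Sigma .
\]
By Step I, the functions $u_\pm$ are plurisubharmonic near $H$. They vanish on $X$, so \eqref{E:max} gives
\[
|\im V|\le4C_1\re(qV)\quad\text{on }H .
\]
Put $\kappa:=4C_1\beta$. Since $g=O(r)$, we may assume $\kappa\le1/10$. Near $z_0$ we have $|q-\beta|\le\beta/2$. So on $H$ near $p_0$,
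\[
|\im V|\le\kappa\re V+\tfrac\kappa2\big(|\re V|+|\im V|\big).
\]
This forces $\re V\ge0$, and \eqref{E:wedge} follows.

\smallskip
\noindent{\bf Step III:} \emph{Let $\psi$ be a real $\sm^{1,1}$ function on $D(0;2r)$ whose maximum over $E$ is attained at $z_0$. Then, at $z_0$,}
\begin{equation}\label{E:key}
\big|\im\big(\psi_{\zb}\,G_z\overline G\big)\big|\le C\,|\psi_{\zb}|\,g^2 .
\end{equation}

Put $\ell:=\psi_{\zb}(z_0)/G(z_0)$. At $z_0$ we have $\psi_{\zb}G_z\overline G=\ell b g^2$. So it suffices to prove that $|\im(\ell b)|\le2\kappa|\ell b|$. Suppose this fails. As $\ell W=\ell bV$, Step II gives a number $c>0$ and a fixed sign such that
\begin{equation}\label{E:side}
\pm\im(\ell W)\ge c|W|\quad\text{on $H$ near $p_0$}.
\end{equation}
We treat the plus sign. For the minus sign, replace $\im$ by $-\im$ and $i\eta$ by $-i\eta$ in what follows. The auxiliary numbers in this step may depend on all the data.

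Subtract a large multiple of $|z-z_0|^2$ from the linear Taylor polynomial of $\psi-\psi(z_0)$ at $z_0$. This gives a real quadratic polynomial $P$ with $P(z_0)=0$, $P_{\zb}(z_0)=\psi_{\zb}(z_0)$, and $P+|z-z_0|^2\le0$ on $E$. Since $\re\Delta F\ge1$, the function $P+|z-z_0|^2-\lambda\re W$ is plurisubharmonic for a large $\lambda>0$. By \eqref{E:max},
\begin{equation}\label{E:P}
P+|z-z_0|^2\le\lambda|W|\quad\text{on }H .
\end{equation}
Set
\[
k:=\frac{2(\lambda+1+|\ell|+c)}{c},\qquad\eta:=\frac1{16(k+1)} .
\]

For $a$ near $z_0$ we have $G(a)\ne0$, so $dz$ and $dF$ are linearly independent over $\C$ at $a$. Hence there is a unique holomorphic polynomial $f_a(z,w)$ of degree at most $2$ such that
\[
e_a(z):=f_a(z,F(z))-P(z)+i\eta|z-a|^2
\]
has vanishing $2$-jet at $a$. It depends continuously on $a$. Applying $\partial/\partial\zb$ shows that $(\partial f_{z_0}/\partial w)(p_0)=\ell$. The second derivatives of $e_a$ are continuous in $(a,z)$ and vanish at $(z_0,z_0)$. So if $\delta\in(0,1)$ is small, then
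\begin{equation}\label{E:fa}
|e_a(z)|\le\eta|z-a|^2,\qquad|f_a(z,w)-f_a(z,F(z))-\ell W|\le\tfrac c2|W|
\end{equation}
whenever $a,z\in\Dc(z_0;\delta)$ and $|W|\le\delta$. Let
\[
U:=\{|z-z_0|^2+|W|^2<\delta^2\},\qquad Y:=(H\cap\partial U)\cup(H\cap X\cap U).
\]
We may assume that \eqref{E:side} holds on $H\cap\overline U$.

By \eqref{E:fa}, $\im f_a\le0$ on $X\cap U$. Also, $|f_a(z,F(z))-P(z)|\le8\eta\delta^2$ for $a,z\in\Dc(z_0;\delta)$. So on $H\cap\partial U$, the estimates \eqref{E:side}--\eqref{E:fa} give
\[
\im f_a\ge\tfrac c2|W|-8\eta\delta^2,\qquad
\re f_a\le-\delta^2+(\lambda+1+|\ell|+c)|W|+8\eta\delta^2 .
\]
Hence $k\im f_a-\re f_a\ge\delta^2/2$ there. Thus the compact set $f_a(Y)$ misses the open sector
\[
\Omega:=\{t\in\C:\ \im t>0,\ k\im t-\re t<\delta^2/2\}.
\]

Since $p_0\in H$, there are points $p=(a,w')\in\widehat X\setminus X$ arbitrarily near $p_0$. The number $f_a(a,F(a))=P(a)$ is real, so $\im f_a(p)\ge\frac c2|W(p)|>0$. Moreover, $f_a(p)\to0$ as $p\to p_0$. So we can choose such a point $p\in U$ with $f_a(p)\in\Omega$. Then $f_a(p)$ lies in the unbounded component of $\C\setminus f_a(Y)$. By Runge's theorem, there is a polynomial $h$ with $|h(f_a(p))|>\max_Y|h\circ f_a|$. This contradicts Lemma \ref{L:Ro}, and \eqref{E:key} is proved.

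\smallskip
\noindent{\bf Step IV:} \emph{We choose $\psi$ so that \eqref{E:key} fails.}

Let $\chi(y)$ be $-y$, $y$ or $|y|$, according as the first, second or third condition in \eqref{E:sign} holds. Let $\Lambda>0$ be a number to be fixed below, and assume that $\Lambda r\le1/4$. The constants that follow do not depend on $\Lambda$.

Choose $z_0\in E$ at which $\sigma^2+\Lambda B^2\chi(y)$ is largest. Then
\[
\sigma(z_0)^2\ge B^2-2\Lambda rB^2\ge B^2/2,
\]
so Steps II and III apply to $z_0$. Choose $\nu=\pm1$ such that $\nu y\le\chi(y)$ for all $y$, with equality at $y_0$. By \eqref{E:sign}, $-\phi(y_0)=\nu|\phi(y_0)|$. The function
\[
\psi:=\sigma^2+\nu\Lambda B^2y
\]
attains its maximum over $E$ at $z_0$. From now on, everything is evaluated at $z_0$.

We have $G_z=(1+iT_\sigma)\sigma_z+\frac12T_y$ and $\overline G=\sigma-iT$. Therefore
\[
\im\big(\sigma_{\zb}G_z\overline G\big)=|\sigma_z|^2(\sigma T_\sigma-T)+O(g|T_y|).
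\]
Since $T\in\sm^{1,1}$, we have $\sigma T_\sigma-T=-\phi+O(\sigma^2)$ and $T_y=\phi'+O(|\sigma|)$. Using \eqref{E:Gl} and $|\sigma|\le g$, we get
\[
\im\big(\sigma_{\zb}G_z\overline G\big)=\nu|\sigma_z|^2|\phi|+O\big(g^2+g|\phi|^{1/2}\big).
\]
Next, $y_{\zb}=i/2$, so \eqref{E:G} gives
\[
\im\big(y_{\zb}G_z\overline G\big)=\tfrac12\re\big(G_z\overline G\big)=\tfrac14\sigma+O(rg).
\]
Recall that $B/2\le|\sigma|\le B\le2g$ and $\Lambda r\le1/4$. The last two formulas therefore combine to give
\[
\im\big(\psi_{\zb}G_z\overline G\big)=\nu\sigma\Big(2|\sigma_z|^2|\phi|+\tfrac14\Lambda B^2\Big)+O\big(B(g^2+g|\phi|^{1/2})\big).
\]
Here $2|\sigma_z|^2\ge1/4$. Also $\psi_{\zb}=O(B)$, because $\Lambda B\le1/2$. We insert this in \eqref{E:key}, divide by $B$, and use \eqref{E:Gsize}. The result is
\[
|\phi|+\Lambda B^2\le C\big(g^2+g|\phi|^{1/2}\big)\le\tfrac12|\phi|+C_2\big(B^2+\phi^2\big).
\]
Now fix $\Lambda:=C_2+1$. Take $r$ so small that, in addition to the earlier requirements, $\Lambda r\le1/4$ and $C_2|\phi|\le1/2$ on $[-r,r]$. Then $B^2\le0$, contrary to Step I. Hence $X$ is polynomially convex.
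\end{proof}

\section{The proof of Theorem \ref{T:sharp}}

\begin{proof}[{\bf The proof of part (a)}]
We solve a form of Bishop's equation. Let $F=|z|^2+R$. For $|\re s|\le1/2$, write
\[
F(e^s)=\exp\big(2\re s+\rho(s)\big),\qquad\rho(s):=\log\big(1+e^{-2\re s}R(e^s)\big).
\]
The function $\rho$ has period $2\pi i$. Its supremum and its Lipschitz constant are at most a number $\eta=O(\|R\|_1)$.

Give the unit circle its normalized measure. Let $u\mapsto u^*$ be harmonic conjugation, normalized to have mean zero. It has norm $1$ on $L^2$ and commutes with $d/d\theta$. Let $\mathcal U$ be the set of real $u\in W^{1,2}$ with $\|u\|_{L^2}\le a$ and $\|u'\|_{L^2}\le a$. Here $a\in(0,1)$ is fixed so small that $|u|\le1/2$ for all $u\in\mathcal U$. The set $\mathcal U$ is closed in $L^2$. Put
\[
s_u:=i\theta+u+iu^*,\qquad\Theta u:=-\tfrac12\big(\re\rho(s_u)+(\im\rho(s_u))^*\big).
\]
Then
\[
\|\Theta u\|_{L^2}\le\eta,\qquad\|(\Theta u)'\|_{L^2}\le3\eta,\qquad\|\Theta u_1-\Theta u_2\|_{L^2}\le2\eta\|u_1-u_2\|_{L^2}.
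\]
If $3\eta\le a$, then $\Theta$ is a contraction of $\mathcal U$, and so it has a fixed point $u$. With $v:=\im\rho(s_u)$, we have $2u+\rho(s_u)=i(v+iv^*)$. So the functions
\[
z=e^{i\theta}e^{u+iu^*},\qquad w=e^{i(v+iv^*)}
\]
belong to the disc algebra and satisfy $w=F(z)$ on the circle. At the centre of the disc, $z=0$ and $|w|=1>|F(0)|$. This point is in the hull of the graph but not on the graph.
\end{proof}

\begin{proof}[{\bf The proof of part (b)}]
We work in a small disc about $0$. Put $\zeta:=-iz=y-ix$ and $b=b(y):=e^{-1/(2|y|)}$, with $b(0)=0$. Let $\omega$ be a smooth real function that equals $1$ on $[-1,1]$ and is supported in $[-2,2]$. Let $F_0:=x^2+yb^2$. Define $F:=F_0$ for $y\le0$, and
\[
F:=F_0\exp\Big\{\omega\Big(\frac xb\Big)\Big(\frac1y-\frac1\zeta\Big)\Big\}\qquad\text{for }y>0 .
\]

\emph{Regularity.} The difference $R:=F-F_0$ is smooth off the origin and is supported in the cusp $\{y\ge0,\ |x|\le2b\}$. Note that $1/y-1/\zeta=-ix/(y\zeta)$. On the cusp, for $0\le j\le3$, the derivatives of order $j$ of $F_0$, $\omega(x/b)$ and $x/(y\zeta)$ are $O(b^{2-j})$, $O(b^{-j})$ and $O(b^{1-j}y^{-2})$, respectively. Hence
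\begin{equation}\label{E:R}
|D^jR|\le Cb^{3-j}y^{-2}\qquad(y>0,\ 0\le j\le3).
\end{equation}
So $F\in\sm^2$ and $F=x^2+o(|z|^2)$.

Fix $\alpha<1$. Take two points at distance $h$, and let $y$ be the larger of their ordinates. We may assume $y>0$. If $h\ge b(y)$, the values of $D^2R$ at these points differ by $O(by^{-2})=O(h^\alpha)$. If $h<b(y)$, they differ by $O(hy^{-2})=O(h^\alpha)$. Thus $F\in\sm^{2,\alpha}$.

\emph{The index.} For $y>0$ and $|x|\le b$ we have
\begin{equation}\label{E:onion}
F=\Big(y+\frac{x^2}{b^2}\Big)e^{-1/\zeta},\qquad
F_{\zb}=e^{1/y-1/\zeta}\Big\{x+\frac i2\Big(b^2-\frac{x^2}{y^2}\Big)\Big\}.
\end{equation}
As $z\to0$ in this region, the factor $e^{1/y-1/\zeta}$ tends to $1$. The factor in braces is nonzero, and its imaginary part is at least $-o(|x|)$.

For $y>0$ and $|x|\ge b$, \eqref{E:R} gives $\re F_{\zb}=x+o(b)\ne0$. For $y\le0$ we have $F_{\zb}=x+\frac i2(yb^2)'$, and $(yb^2)'>0$ unless $y=0$. So on a punctured neighbourhood of $0$, the function $F_{\zb}$ omits the closed ray $\{-is:s\ge0\}$. The singularity is therefore isolated, and its index is $0$.

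\emph{The hull.} For small $t>0$, let
\[
\Omega_t:=\{0<y<t,\ x^2<(t-y)b^2\}.
\]
The function $te^{-1/\zeta}$ is holomorphic on $\Omega_t$. It extends continuously to $\overline{\Omega}_t$, with value $0$ at the origin. By \eqref{E:onion}, it equals $F$ on $\partial\Omega_t$ and differs from $F$ at every point of $\Omega_t$. By the maximum principle, the hull of the graph of $F$ over $\partial\Omega_t$ contains points off the surface. The domains $\Omega_t$ shrink to $0$ as $t\to0$, so the surface is not locally polynomially convex at the origin.
\end{proof}

\end{document}
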